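\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cS}{\mathcal S}
\newcommand{\zD}{\zeta_{\mathcal D}}

\title{Extrema of Hodge determinants on boxes in every dimension and degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the maximization problem for the zeta-regularized determinant of the Laplacian on $p$-forms, with absolute or relative boundary conditions, on $n$-dimensional boxes of unit volume. For exactly $97$ pairs $(n,p)$, which we list, the determinant is unbounded. For every other pair the cube is the only critical point and the unique maximizer, and we determine the deficit of any other box up to constant factors. The cube is optimal in all degrees at once precisely when $n=2$ or $n\ge30$. We also determine the local behavior at the cube for every pair. The extreme degrees are the Neumann and Dirichlet problems studied by Francesconi and Rowlett, and their conjecture on Dirichlet boxes is a special case of the main theorem.
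\end{abstract}
\maketitle

\section{Introduction}

A Laplace operator with positive eigenvalues $\lambda_1\le\lambda_2\le\cdots$ has the spectral zeta function and regularized determinant
\[
\zeta(s)=\sum_{k\ge1}\lambda_k^{-s},\qquad \det\Delta=e^{-\zeta'(0)},
\]
where the \emph{spectral height} $\zeta'(0)$ is defined by analytic continuation. Ray and Singer \cite{RS} introduced these determinants for differential forms of all degrees. The search for extremal geometries, which goes back to Osgood, Phillips and Sarnak \cite{OPS}, has mostly concerned functions. Here we carry it out on Euclidean boxes in every degree.

We identify the box $(0,q_1)\times\dots\times(0,q_n)$ with $q=(q_1,\dots,q_n)$. We write $\cS_n$ for the set of boxes of unit volume and $\one$ for the unit cube. The Hodge Laplacian $\Delta_p$ acts on a $p$-form $\sum_{|I|=p}f_I\,dx^I$ componentwise. We impose \emph{absolute} boundary conditions: on the two facets orthogonal to the $i$-th axis, $f_I$ satisfies the Dirichlet condition if $i\in I$ and the Neumann condition otherwise. Thus $\Delta_0$ is the Neumann Laplacian and $\Delta_n$ is the Dirichlet Laplacian. Relative conditions are covered by replacing $p$ with $n-p$.

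Among rectangles, the square maximizes the Dirichlet determinant by a theorem of Aldana and Rowlett \cite{AR}. For orthogonal tori see \cite{Mo,LT,Fa}. The closest work to ours is that of Francesconi and Rowlett \cite{FR}. They proved that the cube maximizes $\det\Delta_0$ in every dimension. For $\det\Delta_n$ they proved unboundedness when $3\le n\le23$ or $n=25,27,29$, and the existence of a maximizer when $n\ge40$. They conjectured that this maximizer is the cube \cite[Conjecture 3.20]{FR} and left the intervening dimensions open. For individual eigenvalues on functions, extremal properties of the cube are proved in \cite{GL,OV}. On forms, the Faber--Krahn inequality already fails among three-dimensional boxes \cite{KLZ}.

We show that each degree has a critical dimension $n_p$. It is given by
\[
\begin{array}{c|cccccccccccccc}
p&3&5&7&9&11&13&15&17&19&21&23&25&27&29\\
n_p&8&11&14&16&18&19&21&22&24&25&26&28&29&30\\\midrule
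p&4&6&8&10&12&14&16&18&20&22\\
n_p&7&10&12&14&16&17&19&20&22&23
\end{array}
\]
and by $n_p=p$ for every $p$ not listed. There are $97$ pairs with $p\le n<n_p$.

\begin{thm}[Global extrema]\label{th:main}
Let $n\ge2$ and $0\le p\le n$.
\begin{enumerate}
\item[(i)] If $n<n_p$, then $\det\Delta_p$ is unbounded from above on $\cS_n$.
\item[(ii)] If $n\ge n_p$, then the cube is the only critical point of $\det\Delta_p$ on $\cS_n$ and its unique maximizer. Moreover, there are $c,C>0$, depending only on $n$, such that every $q\in\cS_n$ with shortest side $q_{\min}$ satisfies
\begin{equation}\label{eq:stab}
c\,\bigl(q_{\min}^{-n}+q_{\min}^{n}-2\bigr)\le\log\frac{\det\Delta_p(\one)}{\det\Delta_p(q)}\le C\,\bigl(q_{\min}^{-n}+q_{\min}^{n}-2\bigr).
\end{equation}
\end{enumerate}
\end{thm}

The following consequences can be read off from the table.

\begin{cor}
The cube maximizes $\det\Delta_p$ on $\cS_n$ for all $p$ simultaneously if and only if $n=2$ or $n\ge30$. For $p\le2$ it is the maximizer in every dimension. For $p=n$ it is the maximizer if and only if $n\in\{2,24,26,28\}$ or $n\ge30$. In particular, \cite[Conjecture 3.20]{FR} holds.
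\end{cor}

The behavior near the cube is governed by a second critical dimension,
\[
\begin{array}{c|ccccccccccc}
p&3&5&7&9&11&13&15&17&19&21&23\\
n'_p&6&8&11&13&15&16&18&20&21&22&24
\end{array}
\]
with $n'_p=p$ for every $p$ not listed. The case $p=n$ of the next result is \cite[Theorem 1.5]{FR}.

\begin{thm}[Local extrema]\label{th:local}
Let $n\ge2$ and $0\le p\le n$. The cube is a strict local minimum of $\det\Delta_p$ on $\cS_n$ if $n<n'_p$, and a strict local maximum if $n\ge n'_p$.
\end{thm}

\subsection{Structure of the paper}
Section \ref{s:forms} expresses the height of $\Delta_p$ through the Dirichlet heights of the faces of the box. In \S\ref{s:mono} we bound its derivative with respect to the longest side from below by a combination of explicit nonnegative functions. This reduces Theorem \ref{th:main} to inequalities for one-dimensional integrals, and the theorem is proved in \S\ref{s:global}. Theorem \ref{th:local} is proved in \S\ref{s:local}. The numerical inequalities are established in Section \ref{s:num}. Section \ref{s:cas} gives an application to the Casimir energy, and Appendix \ref{app} contains the proof of a combinatorial lemma.

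\section{Differential forms and Dirichlet boxes}\label{s:forms}

Following \cite{FR}, we write the heat trace of an interval in terms of
\[
\psi(v)=2\sum_{k\ge1}e^{-\pi k^2/v^2}=v-1+r(v),\qquad r(v)=2v\sum_{k\ge1}e^{-\pi k^2v^2},\qquad v>0.
\]
The two expressions agree by Poisson summation. Each term of the first series has positive second derivative for $v\le1$, and so does each term of $r$ for $v\ge1$. Hence $\psi''>0$. (This is classical: $\psi''$ is a probability density studied in \cite{BPY}.) It follows that
\[
0<\psi'<1,\qquad (v-1)_+<\psi(v)<v,\qquad r(v)=\int_v^\infty\psi''(w)(w-v)\,dw,
\]
where $x_+=\max\{x,0\}$, and that $r$ is convex and decreasing. We shall use the values $\psi(1)=0.0864\ldots$ and $\psi'(1)=0.5432\ldots$.

For a box $q$ of any dimension $N\ge1$ and any volume, set
\begin{equation}\label{eq:h}
h(q)=\int_0^\infty\Bigl[\prod_{i=1}^N\psi(q_iu)-\prod_{i=1}^N(q_iu-1)+(-1)^N1_{\{u<1\}}\Bigr]\frac{du}u-\frac{(-1)^N}N\sum_{i=1}^N\log q_i .
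\end{equation}
This function is smooth and symmetric. A change of variables shows that it is invariant under dilations, so it is constant for $N=1$. Let $\zD$ be the Dirichlet zeta function. The Mellin formula \cite[Lemma 3.1]{FR}, with $t_0=1$ and $t=u^{-2}$, states that
\begin{equation}\label{eq:dir}
\zD'(0,q)=2^{1-N}\Bigl(h(q)+\frac{(-1)^N}N\sum_i\log q_i\Bigr)+\text{const},
\end{equation}
with a constant depending only on $N$.

Put $X(q)=\prod_i(q_i/q_{\min})$, and normalize $q_{\min}=1$. The integrand in \eqref{eq:h}, including the factor $1/u$, is then bounded in absolute value by
\begin{equation}\label{eq:dom}
2^NX(q)\quad\text{for }u<1,\qquad N\,r(u)\,u^{N-2}X(q)\quad\text{for }u\ge1 .
\end{equation}
For $u<1$ this follows by expanding the polynomial, and for $u\ge1$ by replacing one factor at a time. In particular $|h(q)|\le C_NX(q)$.

For $J\subseteq\{1,\dots,n\}$ let $q_J=(q_i)_{i\in J}$. We denote the average of a function $F$ over the $N$-dimensional faces by
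\[
\av F_N(q)=\binom nN^{-1}\sum_{|J|=N}F(q_J).
\]
Define weights $\gamma_N$ by
\[
\sum_N\gamma_Nt^N=t^p(t+2)^{n-p},\qquad\text{so that}\quad\gamma_N=\binom{n-p}{N-p}2^{n-N}\quad(p\le N\le n).
\]

\begin{prop}\label{prop:faces}
On $\cS_n$,
\[
-\log\det\Delta_p=2^{1-n}\binom npH+\mathrm{const},\qquad\text{where}\quad H=\sum_{N=2}^n\gamma_N\av h_N .
\]
\end{prop}

\begin{proof}
The eigenvalues of the component $f_I$ are $\pi^2\sum_ik_i^2/q_i^2$, with integers $k_i\ge0$ such that $k_i\ge1$ for $i\in I$. A vector $k$ with support $J$ occurs for $\binom{|J|}p$ sets $I$. Therefore the zeta function of $\Delta_p$ is $\sum_{J\ne\emptyset}\binom{|J|}p\zD(s,q_J)$. Apply \eqref{eq:dir}. For each $N$, the logarithmic terms with $|J|=N$ add up to a multiple of $\sum_{i=1}^n\log q_i=0$. Finally, $\binom nN\binom Np=\binom np\binom{n-p}{N-p}$.
\end{proof}

Such decompositions into faces appear in \cite{AW} and, for $p=0$, in \cite[Appendix A]{FR}. From now on we regard $H$ as a dilation invariant function on $(0,\infty)^n$.

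\section{Extrema of the spectral height}

The critical dimensions are determined by four sequences. Let
\[
\omega(t)=1+t-\psi^{-1}(t)=r(\psi^{-1}(t)),\qquad t>0,
\]
and define
\begin{align*}
\alpha_N&=2N(N-1)\int_0^\infty t^{N-2}(1+t)e^{-\pi(1+t)^2}dt,&\beta_N&=(N-\tfrac12)\alpha_{N-1}+(N-2)\alpha_N,\\
a_N&=N(N-1)\int_0^\infty t^{N-2}\omega(t)\,dt,&b_N&=Na_{N-1}+(N-2)a_N .
\end{align*}
For a sequence $x$ write $\Gamma_{n,p}[x]=\sum_{N=p}^n\gamma_Nx_N$. We prove the following in Section \ref{s:num}.

\begin{prop}\label{prop:num}
Let $3\le p\le n$.
\begin{enumerate}
\item[(a)] For odd $p$, $\Gamma_{n,p}[a]<1$ if $n<n_p$, and $\Gamma_{n,p}[\alpha]>1$ if $n\ge n_p$.
\item[(b)] For even $p$, $\Gamma_{n,p}[b]<1$ if $n<n_p$, and $\Gamma_{n,p}[\beta]>1$ if $n\ge n_p$.
\end{enumerate}
\end{prop}

\subsection{Variation of the longest side}\label{s:mono}
Throughout this subsection $q_1>q_2>\cdots$, and $D=q_1\,\partial/\partial q_1$. For a box of dimension $m\ge2$ let
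\[
\varphi(q)=\delta_{m-1,m}\prod_{i\le m-2}\Bigl(\frac{q_i}{q_m}-1\Bigr),\qquad \delta_{j,k}=\frac{q_j}{q_k}+\frac{q_k}{q_j}-2 .
\]
Then $D\varphi\ge0$, since
\begin{equation}\label{eq:Dphi}
D\varphi=\frac{q_1}{q_2}-\frac{q_2}{q_1}\quad(m=2),\qquad
D\varphi=\frac{q_1}{q_m}\,\delta_{m-1,m}\prod_{1<i\le m-2}\Bigl(\frac{q_i}{q_m}-1\Bigr)\quad(m\ge3).
\end{equation}
We shall compare $DH$ with the functions $D\av\varphi_m$. Only faces $J\ni1$ contribute to these derivatives, and $q_1$ is the longest side of each such face.

Split $h=h^0+h^1$, where $h^0$ is given by \eqref{eq:h} with $(v-1)_+$ in place of $\psi(v)$. Thus
\[
h^1(q)=\int_0^\infty\Bigl[\prod_i\psi(q_iu)-\prod_i(q_iu-1)_+\Bigr]\frac{du}u .
\]
Split $H=H^0+H^1$ accordingly. The first lemma captures the cancellation in $H^0$ between faces of consecutive dimensions.

\begin{lem}\label{lem:H0}
Let $\tau_2=\frac12$ and $\tau_m=\frac1{2m}$ for $m\ge3$. Then
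\[
DH^0\ge-\sum_{\substack{2\le m<p\\ p-m\ \mathrm{odd}}}\tau_m\,D\av\varphi_m .
\]
\end{lem}

\begin{proof}
For a box of dimension $m\ge2$ put
\[
P(q)=\frac1m\int_{1/q_{m-1}}^{1/q_m}\prod_{i<m}(q_iu-1)\,\frac{du}u,\qquad W(u)=\prod_{i=1}^m(q_iu-1).
\]
Let $W_k$ be the product $W$ without its $k$-th factor, and let $q^{(k)}$ be $q$ without its $k$-th entry. Let $W^+$ and $W_k^+$ be the corresponding products of positive parts. We have $uW'=mW+\sum_kW_k$. In the following combination the indicator functions and the logarithms from \eqref{eq:h} cancel:
\[
m\,h^0(q)+\sum_kh^0(q^{(k)})=\int_0^\infty\Bigl[mW^++\sum_kW_k^+-uW'\Bigr]\frac{du}u .
\]
The bracket vanishes for $u>1/q_m$ and equals $W_m^+-uW'$ for $u<1/q_m$. Hence the integral is $mP(q)+(-1)^m$. Averaging over faces gives
\[
\av{h^0}_m+\av{h^0}_{m-1}=\av P_m+\text{const}.
\]
Since $\av{h^0}_1$ is constant, it follows that
\[
H^0=\sum_{m=2}^n\varepsilon_m\av P_m+\text{const},\qquad\varepsilon_m=\sum_{N\ge m}(-1)^{N-m}\gamma_N .
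\]
These coefficients have the generating function
\[
\sum_{m\ge1}\varepsilon_mt^{m-1}=\frac{t^p(t+2)^{n-p}-(-1)^p}{t+1}=\sum_{m=1}^p(-1)^{p-m}t^{m-1}+t^p\sum_{0\le i<n-p}(t+2)^i .
\]
Thus $\varepsilon_m=(-1)^{p-m}$ for $m\le p$, and $\varepsilon_m\ge0$ for $m>p$.

It remains to show that $0\le DP\le\tau_mD\varphi$. For $m=2$ this is clear from $DP=\frac12(q_1/q_2-1)$. For $m\ge3$,
\[
DP=\frac{q_1}m\int_{1/q_{m-1}}^{1/q_m}\prod_{1<i<m}(q_iu-1)\,du\ge0 .
\]
Each factor with $i\le m-2$ is at most $q_i/q_m-1$, and the remaining factor $q_{m-1}u-1$ has integral $\delta_{m-1,m}/(2q_m)$. Comparison with \eqref{eq:Dphi} completes the proof.
\end{proof}

For $H^1$ we need an inequality for products, proved in Appendix \ref{app}.

\begin{lem}\label{lem:prod}
Let $q_1>\dots>q_N>0$. Let $g\colon(0,\infty)\to[0,\infty)$ be convex, nondecreasing and differentiable at all the ratios $q_i/q_k$, with $g(1)=1$ and $g'(1)=\Lambda$. Then
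\[
D\sum_{k=1}^N\prod_{i\ne k}g\Bigl(\frac{q_i}{q_k}\Bigr)\ge\sum_{|K|\ge2}\Lambda^{|K|-1}D\varphi(q_K),
\]
where $K$ ranges over subsets of $\{1,\dots,N\}$.
\end{lem}

Let $z(w)=w-\psi(w)/\psi'(w)$ be the zero of the tangent line to $\psi$ at $w$. By convexity, $z$ is positive and increasing. For $2\le m\le N$ define
\begin{equation}\label{eq:c}
c_{N,m}=\int_0^\infty\psi''(w)\psi'(w)^{m-3}\psi(w)^{N-m+2}\int_0^1(1-\theta)\theta^{N-m}\bigl((1-\theta)z(w)+\theta w\bigr)^{m-2}d\theta\,dw .
\end{equation}

\begin{lem}\label{lem:H1}
We have $0<c_{N,2}\le c_{N,3}\le\dots\le c_{N,N}<\infty$, and
\[
DH^1\ge\sum_{m=2}^nA_m\,D\av\varphi_m,\qquad A_m=\sum_{N=m}^n\gamma_N\binom Nmc_{N,m}>0 .
\]
\end{lem}

\begin{proof}
We deform $\psi$ into $(v-1)_+$ through the functions
\[
\psi_w(v)=\begin{cases}\psi'(w)\,(v-z(w))_+,&v\le w,\\ \psi(v),&v\ge w.\end{cases}
\]
Each $\psi_w$ is convex, nondecreasing, $1$-Lipschitz and at most $v$, and it is differentiable except at $z(w)$. For fixed $v$, the function $w\mapsto\psi_w(v)$ is locally Lipschitz, equals $\psi(v)$ for small $w$, and tends to $(v-1)_+$ as $w\to\infty$. Its derivative is $-\psi''(w)(w-v)$ where $z(w)<v<w$, and is zero almost everywhere else.

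Write the bracket in $h^1$ as $-\int_0^\infty\partial_w\prod_i\psi_w(q_iu)\,dw$. In the term in which the $k$-th factor is differentiated, substitute $v=q_ku$. By Tonelli's theorem,
\[
h^1(q)=\iint_{z(w)<v<w}\ \sum_{k=1}^N\prod_{i\ne k}g_{v,w}\Bigl(\frac{q_i}{q_k}\Bigr)\,d\nu,
\]
where
\[
g_{v,w}(x)=\frac{\psi_w(vx)}{\psi_w(v)},\qquad d\nu=\psi''(w)(w-v)\psi_w(v)^{N-1}\frac{dv\,dw}v .
\]
Locally in $q$, the difference quotients of the integrand with respect to $dv\,dw$ are bounded by a multiple of the integrable function $\psi''(w)(w-v)v^{N-2}$. For almost every $(v,w)$, the function $g_{v,w}$ satisfies the hypotheses of Lemma \ref{lem:prod}, with $\Lambda=v/(v-z(w))>1$. We may therefore differentiate under the integral, and we obtain
\[
Dh^1(q)\ge\sum_{|K|\ge2}D\varphi(q_K)\iint\Lambda^{|K|-1}d\nu .
\]
The substitution $v=(1-\theta)z(w)+\theta w$ gives $\psi_w(v)=\theta\psi(w)$ and shows that $\iint\Lambda^{m-1}d\nu=c_{N,m}$. These numbers increase with $m$ because $\Lambda>1$, and they are finite because $\Lambda\psi_w(v)\le v$. Averaging over faces proves the lemma.
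\end{proof}

\begin{lem}\label{lem:c}
For $N\ge3$ we have $N(N-1)c_{N,2}\ge\alpha_N$. For $N\ge4$ we also have
\[
N(N-1)(N-2)c_{N,3}\ge\beta_N,\qquad c_{N,N-1}>\frac1{800}.
\]
\end{lem}

\begin{proof}
Two integrations by parts give
\begin{equation}\label{eq:mom}
\int_1^\infty\psi''(w)(w-1)^Ndw=N(N-1)\int_0^\infty r(1+t)\,t^{N-2}dt\ge\alpha_N .
\end{equation}
Evaluating the inner integral in \eqref{eq:c}, we find
\[
N(N-1)c_{N,2}=\int_0^\infty\frac{\psi''\psi^N}{\psi'}\,dw,\qquad
N(N-1)(N-2)c_{N,3}=\int_0^\infty\psi''\psi^{N-1}\bigl(2z+(N-2)w\bigr)dw .
\]
Restrict both integrals to $w\ge1$, where $\psi>w-1$, $\psi'<1$ and $z\ge z(1)>\frac34$. The first two claims then follow from \eqref{eq:mom}.

For the third, Jensen's inequality for the density $6\theta(1-\theta)$ gives, together with $\psi'<1$,
\[
c_{N,N-1}\ge\frac16\int_0^\infty\psi''\psi^3\Bigl(\psi'\,\frac{z+w}2\Bigr)^{N-3}dw .
\]
At $w=1.3$ we have $0.095<1-\psi'<0.096$ and $0.0128<r<0.013$. Hence the increasing function $\psi'(z+w)/2=w\psi'-\psi/2$ exceeds $1$ on $[1.3,\infty)$. On this interval the measure $\psi''dw$ has mass $1-\psi'(1.3)$ and mean $1.3+r(1.3)/(1-\psi'(1.3))>1.43$. Using $\psi>w-1$ and Jensen's inequality again, we get $c_{N,N-1}\ge\frac16(0.095)(0.43)^3>\frac1{800}$.
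\end{proof}

\begin{prop}\label{prop:mono}
If $n\ge n_p$, there is $c>0$ such that $DH\ge c\,(X-X^{-1})$ whenever $q_1\ge\dots\ge q_n$.
\end{prop}

\begin{proof}
We first show that $A_m>\tau_m$ whenever $2\le m<p$ and $p-m$ is odd. Only terms with $N\ge p>m$ occur in $A_m$, and
\[
\tau_2^{-1}\binom N2=N(N-1),\qquad\tau_m^{-1}\binom Nm=2N\binom{N-1}{m-1}\quad(m\ge3).
\]
We use the monotonicity of $c_{N,m}$ in $m$, Lemma \ref{lem:c} and Proposition \ref{prop:num}. There are three cases.
\begin{itemize}
\item Let $p$ be odd. The displayed numbers are at least $N(N-1)$, so $A_m/\tau_m\ge\Gamma_{n,p}[\alpha]>1$.
\item Let $p$ be even, with $m=3$ or $3<m\le p-3$. Then $\binom{N-1}{m-1}\ge\binom{N-1}2$, so $A_m/\tau_m\ge\Gamma_{n,p}[\beta]>1$.
\item Let $p\ge6$ be even and $m=p-1$. The definition of $n_p$ gives $2^{n-p}p(p-1)\ge480$. The single term $N=p$ yields $A_m/\tau_m\ge960\,c_{p,p-1}>1$.
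\end{itemize}

By continuity we may assume that the sides are distinct. Lemmas \ref{lem:H0} and \ref{lem:H1} now give $DH\ge c'\sum_{|K|\ge2}D\varphi(q_K)$ for some $c'>0$. Put $x_i=q_i/q_n$, and keep only the sets $K$ that contain $1$ and $n$. Grouping them by their second largest element $j$, we obtain from \eqref{eq:Dphi}
\[
\sum_{|K|\ge2}D\varphi(q_K)\ge x_1-x_1^{-1}+\sum_{j=2}^{n-1}(1-x_j^{-1})^2\,x_1\cdots x_j .
\]
If $x_2\ge2$, the term of the last index $j$ with $x_j\ge2$ is at least $2^{-n}X$. If $x_2<2$, then
\[
X-1=\sum_j(x_j-1)\prod_{i>j}x_i\le2^n(x_1-1).
\]
In both cases the sum over $K$ is at least $2^{-n}(X-1)\ge2^{-n-1}(X-X^{-1})$.
\end{proof}

\subsection{Global extrema and degenerating boxes}\label{s:global}

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose that $n\ge n_p$. Since $H$ is dilation invariant, all its partial derivatives vanish at a critical point of its restriction to $\cS_n$. By symmetry and Proposition \ref{prop:mono}, this forces $X=1$, so the box is the cube.

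Next let $q_1\ge\dots\ge q_n$. The path $L\mapsto(\min\{q_i,L\})_i$, for $q_n\le L\le q_1$, joins a cube to $q$. On an interval where exactly $j$ sides equal $L$, the symmetry of $H$ gives
\[
L\frac{dH}{dL}=j\,DH\ge c\,j\,(X-X^{-1})=c\,L\frac d{dL}(X+X^{-1}).
\]
Therefore
\begin{equation}\label{eq:lower}
H(q)-H(\one)\ge c\,(X+X^{-1}-2).
\end{equation}
In particular the cube is the unique minimizer of $H$ on $\cS_n$, and so it is a critical point.

The reverse inequality holds with another constant. For $X\ge2$ this follows from $|H|\le CX$, which holds because $X(q_J)\le X(q)$. For $X\le2$, Taylor's formula at the cube gives $H(q)-H(\one)\le C(\log X)^2\le C(X+X^{-1}-2)$. Since $X=q_{\min}^{-n}$ on $\cS_n$, Proposition \ref{prop:faces} yields \eqref{eq:stab}.

Suppose now that $n<n_p$, so that $p\ge3$. As in the Dirichlet case \cite[\S3.1]{FR}, we stretch one or two sides. Let $k=1$ if $p$ is odd and $k=2$ if $p$ is even. Let $q(L)$ have $k$ sides of length $L$ and $n-k$ sides of length $1$. A face that misses a long side has $h=O(L^{k-1})$. For a face of dimension $N\ge p$ that contains all the long sides, \eqref{eq:dom} and dominated convergence give
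\[
L^{-k}h\longrightarrow I_{N,k}=\int_0^\infty u^{k-1}\bigl[\psi(u)^{N-k}-(u-1)^{N-k}\bigr]du\qquad(L\to\infty).
\]
By the layer cake formula,
\[
I_{N,k}=(N-k)\int_0^\infty t^{N-k-1}\int_{\psi^{-1}(t)}^{1+t}u^{k-1}du\,dt-\int_0^1u^{k-1}(u-1)^{N-k}du .
\]
The inner integral equals $\omega(t)$ for $k=1$ and is at most $(1+t)\omega(t)$ for $k=2$. Thus
\[
NI_{N,1}=a_N+(-1)^N,\qquad N(N-1)I_{N,2}\le b_N-(-1)^N .
\]
The faces containing all the long sides form a fraction $\binom Nk/\binom nk$ of those of dimension $N$, and $\sum_N(-1)^N\gamma_N=(-1)^p$. Hence
\[
\lim_{L\to\infty}\frac{H(q(L))}L=\frac{\Gamma_{n,p}[a]-1}n\quad(p\text{ odd}),\qquad
\lim_{L\to\infty}\frac{H(q(L))}{L^2}\le\frac{\Gamma_{n,p}[b]-1}{n(n-1)}\quad(p\text{ even}).
\]
By Proposition \ref{prop:num}, $H(q(L))\to-\infty$. Rescaling $q(L)$ to unit volume proves (i).
\end{proof}

\subsection{Local extrema}\label{s:local}
We use the Hessian computed in \cite[Proposition 3.15]{FR}. In our notation that result says that, for $N\ge2$, the cube is a critical point of $h$, and
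\[
\frac{d^2}{ds^2}\Big|_{s=0}h(e^{s\xi_1},\dots,e^{s\xi_N})=\frac{(-1)^N+M(N)}{N(N-1)}\sum_{i<j}(\xi_i-\xi_j)^2,
\]
where, with $\eta(v)=r(v)-vr'(v)>0$,
\begin{equation}\label{eq:M}
M(N)=N(N-1)\int_0^\infty\eta(\psi^{-1}(t))\,t^{N-2}dt .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:local}]
For $p\le2$ the claim is contained in Theorem \ref{th:main}. Let $p\ge3$. A given pair of indices lies in a fraction $N(N-1)/(n(n-1))$ of the $N$-dimensional faces. The second variation of $H$ at the cube is therefore
\[
\frac{(-1)^p+\Gamma_{n,p}[M]}{n(n-1)}\sum_{i<j}(\xi_i-\xi_j)^2 .
\]
The coefficient is positive for even $p$. For odd $p$, Proposition \ref{prop:numM} below shows that it is negative if $n<n'_p$ and positive otherwise.
\end{proof}

\section{Computation of the critical dimensions}\label{s:num}

We first bound $a_N$ in terms of $\alpha_N$, and then obtain $\alpha_N$ from a recurrence. No numerical integration is needed for Proposition \ref{prop:num}.

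\begin{lem}\label{lem:a}
We have $a_3\le1.0001\,(\alpha_3+0.6\,\alpha_2)$ and
\[
a_N\le1.0001\Bigl(\alpha_N+0.016\,\frac{N(N-1)}{(N-2)(N-3)}\,\alpha_{N-2}\Bigr),\qquad N\ge4 .
\]
\end{lem}

\begin{proof}
Let $t=\psi(v)$, so that $\omega(t)=r(v)$ and $1+t=v+r(v)$. By convexity,
\[
r(1+t)\ge r(v)+r(v)r'(v)=\omega(t)\psi'(v).
\]
Also $r(u)\le2ue^{-\pi u^2}/(1-e^{-3\pi})\le2.0002\,ue^{-\pi u^2}$ for $u\ge1$. It therefore suffices to prove
\begin{equation}\label{eq:slope}
\frac1{\psi'(v)}-1\le\min\Bigl\{\frac{0.016}{t^2},\frac1{5t}\Bigr\}.
\end{equation}
For $v\le1$, termwise differentiation gives $\psi'\ge2\pi\psi$, and \eqref{eq:slope} follows because $t<0.0865$. For $v\ge1$ we have $t>0.08$, so we need only show that $\psi^2(1/\psi'-1)\le0.016$. For $v\ge1.8$ the left side is at most $14v^4e^{-\pi v^2}<0.006$. On $[1,1.8]$ the series for $r$ gives
\[
\begin{array}{c|ccccccccc}
v&1&1.08&1.14&1.19&1.24&1.3&1.38&1.5&1.8\\\midrule
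\psi\le&&.136&.179&.218&.260&.313&.387&.503&.801\\
1/\psi'-1\le&.841&.481&.319&.227&.161&.106&.059&.023&
\end{array}
\]
Both $\psi$ and $\psi'$ increase. On each subinterval, the product of $\psi^2$ at the right endpoint and $1/\psi'-1$ at the left endpoint is less than $0.016$.
\end{proof}

Let $\mu_j=\int_0^\infty t^je^{-\pi(1+t)^2}dt$ and $\rho_j=\mu_j/\mu_{j-1}$. Integration by parts gives $\alpha_2=2e^{-\pi}/\pi$ and
\[
\rho_j=\frac j{2\pi(1+\rho_{j+1})},\qquad\mu_0=\frac{e^{-\pi}}{2\pi(1+\rho_1)},\qquad\alpha_N=\frac{N(N-1)(N-2)}\pi\,\mu_{N-3}\quad(N\ge3).
\]
By the Cauchy--Schwarz inequality, $\rho_j$ increases with $j$. Hence $39\le2\pi\rho_{40}(1+\rho_{40})\le40$, so that $2.04<\rho_{40}<2.08$. Running the recurrence downwards from these two endpoints encloses every $\rho_j$ with $j<40$, and the enclosures shrink quickly. Rounded to the digits shown,
\[
\rho_{30}\approx1.728,\quad\rho_{20}\approx1.3374,\quad\rho_{13}\approx1.0057,\quad\rho_{10}\approx0.83908,\quad\rho_1\approx0.12852 .
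\]
Since $\rho_{13}>1$, the sequences $\alpha_N$ and $\beta_N$ increase for $N\ge16$. Multiplying the enclosures and applying Lemma \ref{lem:a} before rounding, we obtain Table \ref{tab}.

\begin{table}[ht]
\[
\begin{array}{rrr|rrr|rrr}
\toprule
N&10^3\alpha_N\ge&10^3a_N\le&N&10^3\alpha_N\ge&10^3a_N\le&N&10^3\alpha_N\ge&10^3a_N\le\\\midrule
3&11.6&28.2&13&1.28&1.31&23&24.0&24.3\\
4&5.98&8.63&14&1.46&1.50&24&37.8&38.2\\
5&3.56&4.19&15&1.74&1.78&25&61.1&61.7\\
6&2.39&2.64&16&2.15&2.19&26&101&102\\
7&1.77&1.90&17&2.77&2.81&27&171&173\\
8&1.42&1.51&18&3.68&3.73&28&295&298\\
9&1.24&1.29&19&5.05&5.12&29&520&525\\
10&1.15&1.19&20&7.15&7.23&30&936&\\
11&1.13&1.17&21&10.4&10.6&31&1710&\\
12&1.17&1.21&22&15.6&15.8&&&\\\bottomrule
\end{array}
\]
\caption{Lower bounds for $\alpha_N$ and upper bounds for $a_N$.}\label{tab}
\end{table}

\begin{proof}[Proof of Proposition \ref{prop:num}]
For a positive sequence $x$, the sum $\Gamma_{n,p}[x]$ increases with $n$, because each weight does. It therefore suffices to consider $n=n_p-1$ and $n=n_p$. We insert the entries of Table \ref{tab}. For example,
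\[
10^3\,\Gamma_{13,7}[a]\le64(1.90)+192(1.51)+240(1.29)+160(1.19)+60(1.17)+12(1.21)+1.31=997.55 .
\]
In the same way we find the following bounds.
\[
\begin{array}{rcc|rcc}
\toprule
p&\Gamma_{n_p-1,p}[a]\le&\Gamma_{n_p,p}[\alpha]\ge&p&\Gamma_{n_p-1,p}[b]\le&\Gamma_{n_p,p}[\beta]\ge\\\midrule
3&0.86&1.24&4&0.78&1.07\\
5&0.58&1.42&6&0.79&1.95\\
7&0.998&2.77&8&0.63&1.71\\
9&0.89&2.59&10&0.65&1.90\\
11&0.998&3.05&12&0.84&2.55\\
13&0.43&1.33&14&0.39&1.22\\
15&0.67&2.17&16&0.67&2.17\\
17&0.36&1.19&18&0.38&1.27\\
19&0.72&2.46&20&0.82&2.82\\
21&0.46&1.60&22&0.55&1.92\\
23&0.32&1.11&24&&1.39\\
25&0.83&3.02&&&\\
27&0.65&2.38&&&\\
29&0.53&1.97&&&\\
31&&1.71&&&\\\bottomrule
\end{array}
\]
For odd $p\ge31$ we have $\Gamma_{p,p}[\alpha]=\alpha_p\ge\alpha_{31}>1$. For even $p\ge24$ we have $\Gamma_{p,p}[\beta]=\beta_p\ge\beta_{24}>1$.
\end{proof}

\begin{prop}\label{prop:numM}
Let $p$ be odd and $3\le p\le n$. Then $\Gamma_{n,p}[M]<1$ if $n<n'_p$, and $\Gamma_{n,p}[M]>1$ if $n\ge n'_p$.
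\end{prop}

\begin{proof}
Let $v=\psi^{-1}(t)<1+t$. We have $\eta'(v)=-v\psi''(v)<0$ and $0<-r'(v)\le1/\psi'(v)-1=-\omega'(t)$. Hence
\[
r(1+t)-(1+t)r'(1+t)\le\eta(v)\le\omega(t)-(1+t)\omega'(t).
\]
Inserting this in \eqref{eq:M}, integrating by parts and using \eqref{eq:mom}, we get
\begin{equation}\label{eq:Mbd}
N(\alpha_{N-1}+\alpha_N)\le M(N)\le N(a_{N-1}+a_N),\qquad N\ge4 .
\end{equation}
For $p=3$ we use two further facts from \cite{FR}. The first is the enclosure $M(3)\in[0.1344,0.1355]$ of \cite[\S4]{FR}. The second is that $M(N)$ is the $N$-th moment of a positive measure on $(0,\infty)$ \cite[Lemmas 3.17 and 3.18]{FR}, which gives $M(4)\le\sqrt{M(3)M(5)}\le0.0932$. With these facts, \eqref{eq:Mbd} and Table \ref{tab} yield
\[
\begin{array}{c|ccccccccccc}
p&3&5&7&9&11&13&15&17&19&21&23\\\midrule
\Gamma_{n'_p-1,p}[M]\le&.98&.46&.76&.69&.79&.44&.54&.98&.59&.38&.93\\
\Gamma_{n'_p,p}[M]\ge&2.24&1.01&2.07&2.00&2.40&1.06&1.74&3.30&2.00&1.30&3.30
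\end{array}
\]
For $p\ge25$ we have $M(p)\ge25\alpha_{25}>1$. Monotonicity in $n$ completes the proof.
\end{proof}

\section{Stability and Casimir energy}\label{s:cas}

Boxes with positive Dirichlet Casimir energy $\frac12\zD(-\frac12,q)$ exist in dimensions $2\le m\le22$ and $m=24,26,28$, and do not exist for $m\ge39$ \cite[\S6]{FR}. The stability estimate settles the dimensions left open there, with a uniform bound.

\begin{cor}
Let $m\in\{23,25,27\}$ or $m\ge29$. There is $c>0$ such that $\zD(-\frac12,q)\le-c\,q_{\min}^{-m-1}$ for all $q\in\cS_m$.
\end{cor}

\begin{proof}
Take $p=n=m+1$, so that $H=h$ and $n\ge n_p$. Adjoin to $q$ a side of length $L$. By dominated convergence,
\[
\lim_{L\to\infty}\frac{h(L,q)}L=\int_0^\infty\Bigl[\prod_{i=1}^m\psi(q_iu)-\prod_{i=1}^m(q_iu-1)\Bigr]du=-2^m\zD(-\tfrac12,q),
\]
where the last equality is \cite[Lemma 3.5]{FR}. For large $L$ we have $X(L,q)=Lq_{\min}^{-m-1}$, so the claim follows from \eqref{eq:lower}.
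\end{proof}

When $n'_p\le n<n_p$, the cube is a strict local maximum of an unbounded determinant. We have not classified the other critical points for the $97$ exceptional pairs. In particular, we do not know whether a box other than the cube can be a local maximum.

\appendix
\section{A combinatorial proof}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:prod}]
As in the usual proof of Schur's inequality, we pair terms of opposite signs using monotone weights. For $j\le k\le N$ put $\Pi_k^{j}=\prod_{i=j}^Ng(q_i/q_k)$. We claim that for all weights $0\le y_j\le\dots\le y_N$,
\begin{equation}\label{eq:step}
\sum_{k\ge j}y_k(\Pi_k^j-1)\ge\sum_{k>j}y_k\,g\Bigl(\frac{q_j}{q_k}\Bigr)(\Pi_k^{j+1}-1)+\Lambda\sum_{k>j}y_k\delta_{j,k}.
\end{equation}
Indeed, for $k>j$,
\[
\Pi_k^j-1=g(q_j/q_k)(\Pi_k^{j+1}-1)+g(q_j/q_k)-1 .
\]
The factors of $\Pi_j^j$ lie in $[0,1]$, so
\[
y_j(\Pi_j^j-1)\ge y_j\sum_{k>j}\bigl(g(q_k/q_j)-1\bigr)\ge\sum_{k>j}y_k\bigl(g(q_k/q_j)-1\bigr).
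\]
By convexity $g(x)\ge1+\Lambda(x-1)$, and hence $g(q_j/q_k)+g(q_k/q_j)-2\ge\Lambda\delta_{j,k}$. Adding these relations proves \eqref{eq:step}.

The new weights $y_kg(q_j/q_k)$ are again nonnegative and nondecreasing in $k$. We may therefore iterate \eqref{eq:step}, starting from $j=2$ and ending with $\Pi_N^N=1$. This gives
\begin{equation}\label{eq:iter}
\sum_{k\ge2}y_k\Pi_k^2\ge\sum_{k\ge2}y_k+\Lambda\sum_{2\le j<k}y_k\delta_{j,k}\prod_{1<i<j}g\Bigl(\frac{q_i}{q_k}\Bigr).
\end{equation}

Now take $y_k=(q_1/q_k)\,g'(q_1/q_k)$. These weights are nondecreasing in $k$, and $y_k\ge\Lambda q_1/q_k$. The sum to be differentiated in the lemma is $\sum_k\Pi_k^1$, and $D\Pi_k^1=y_k\Pi_k^2$ for $k\ge2$. Since $0\le g\le1$ and $0\le g'\le\Lambda$ on $(0,1)$, we also have $D\Pi_1^1\ge-\Lambda\sum_{k\ge2}q_k/q_1$. By \eqref{eq:iter},
\[
D\sum_k\Pi_k^1\ge\Lambda\sum_{k\ge2}\Bigl(\frac{q_1}{q_k}-\frac{q_k}{q_1}\Bigr)+\Lambda^2\sum_{2\le j<k}\frac{q_1}{q_k}\,\delta_{j,k}\prod_{1<i<j}\Bigl(1+\Lambda\Bigl(\frac{q_i}{q_k}-1\Bigr)\Bigr).
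\]
Expand the last product and compare with \eqref{eq:Dphi}. The right side is the sum of $\Lambda^{|K|-1}D\varphi(q_K)$ over all $K\ni1$ with $|K|\ge2$. The sets that do not contain $1$ contribute zero.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AR} C. L. Aldana and J. Rowlett, \emph{A Polyakov formula for sectors}, J. Geom. Anal. \textbf{28} (2018); arXiv:1411.7894.
\bibitem{AW} J. Ambj{\o}rn and S. Wolfram, \emph{Properties of the vacuum. I. Mechanical and thermodynamic}, Ann. Physics \textbf{147} (1983), 1--32.
\bibitem{BPY} P. Biane, J. Pitman and M. Yor, \emph{Probability laws related to the Jacobi theta and Riemann zeta functions, and Brownian excursions}, Bull. Amer. Math. Soc. \textbf{38} (2001), 435--465.
\bibitem{Fa} M. Faulhuber, \emph{Extremal determinants of Laplace--Beltrami operators for rectangular tori}, arXiv:1709.06006.
\bibitem{FR} F. Francesconi and J. Rowlett, \emph{Extrema of spectral determinants on boxes}, arXiv:2606.21442.
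\bibitem{GL} K. Gittins and S. Larson, \emph{Asymptotic behaviour of cuboids optimising Laplacian eigenvalues}, arXiv:1703.10249.
\bibitem{KLZ} D. Krej\v{c}i\v{r}\'{\i}k, P. D. Lamberti and M. Zaccaron, \emph{A note on the failure of the Faber--Krahn inequality for the vector Laplacian}, arXiv:2409.07206.
\bibitem{LT} S. C. Lim and L. P. Teo, \emph{On the minima and convexity of Epstein zeta function}, arXiv:0806.1999.
\bibitem{Mo} H. L. Montgomery, \emph{Minimal theta functions}, Glasgow Math. J. \textbf{30} (1988), 75--85.
\bibitem{OPS} B. Osgood, R. Phillips and P. Sarnak, \emph{Extremals of determinants of Laplacians}, J. Funct. Anal. \textbf{80} (1988), 148--211.
\bibitem{OV} B. Osting and R. Viator, \emph{Local optimality of the $d$-cube for Laplacian eigenvalues}, arXiv:2610.30463.
\bibitem{RS} D. B. Ray and I. M. Singer, \emph{$R$-torsion and the Laplacian on Riemannian manifolds}, Adv. Math. \textbf{7} (1971), 145--210.
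\end{thebibliography}

\end{document}
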